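# A one-page proof of the Gudmundsson–Svensson–Ville theorem on minimal submanifolds of SU(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gudmundsson, Svensson and Ville proved that, if $H$ has $n$ distinct eigenvalues, the equation $z_1^tH\bar z_2=0$ defines a minimal submanifold of codimension two in $\mathrm{SU}(n)$. We give a self-contained proof by linear algebra at a single point. It rests on one observation: along the submanifold, the gradient of the defining function commutes with the elementary matrix $E_{12}$.

## 1. Introduction

Let $n\ge2$, and write $z_1,\dots,z_n$ for the columns of $z\in \mathrm{SU}(n)$. Give $\mathrm{SU}(n)$ its bi-invariant metric, which is unique up to scale.

**Theorem** (Gudmundsson–Svensson–Ville [GSV]). *Let $H$ be a complex $n\times n$ matrix with $n$ distinct eigenvalues. Then*
$$M=\{z\in \mathrm{SU}(n) : z_1^tH\bar z_2=0\}$$
*is a non-empty compact minimal submanifold of $\mathrm{SU}(n)$ of codimension two.*

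### Known proofs

Put $f(z)=z_1^tH\bar z_2$. I know of two routes to the theorem. Both first show that $f$ is a *$(\lambda,\mu)$-eigenfunction*. This means that, on the whole group,
$$\Delta f=\lambda f,\qquad \langle\nabla f,\nabla f\rangle=\mu f^2,$$
where the metric is extended complex bilinearly.

*The original proof* [GSV] uses representation theory to place $f$ in an eigenfamily. By Gudmundsson and Sakovich [GS], quotients of members of the family are harmonic morphisms. By Baird and Eells [BE], their regular fibres are minimal. This covers a dense open subset of $M$, and continuity gives the rest. Smoothness of $M$ is proved separately, by diagonalising $H$, constructing a complex direction in which the derivative is non-zero, and applying a complexification lemma.

*The shortest route I can assemble from the later literature* uses a theorem of Gudmundsson and Munn [GM1]: if $0$ is a regular value of a $(\lambda,\mu)$-eigenfunction, then its zero set is minimal. Their proof computes the eigenvalues of the pulled-back metric and deduces horizontal conformality up to first order. It then applies a criterion of Baird and Gudmundsson [BG], which is reproved in [GM1] and extended in [R]. The eigenfunction property follows from [GSV], or from Riedler's lemma on matrix coefficients of highest weight vectors [GM2, Lemma 6.1]. Regularity of the value $0$ must still be proved separately.

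### What is new

The proof is new; the statement is not. The proof uses no harmonic morphisms, eigenfamilies or representation theory, and none of the results above. The non-linear equation $\langle\nabla f,\nabla f\rangle=\mu f^2$ is never established away from $M$, and never differentiated.

These ingredients are replaced by the one-line matrix identity (3) below. It shows that $df$ has real rank two wherever it is non-zero on $M$. With the Jacobi identity, it also shows that the Hessian of $f$ is trace-free on the normal plane.

Beyond basic definitions, the only geometric inputs are the regular value theorem and the fact that $X\mapsto ze^X$ gives normal coordinates at $z$.

Three ideas are borrowed:

- The contrast between nilpotent and diagonal matrices in Step 1 comes from [GSV].
- Step 3 is an elementary form of the Casimir argument in [GSV].
- Testing minimality of a level set by traces of the Hessian, as in Step 4, is standard. It underlies the proof in [GM1], and is applied to matrix varieties in [BCH] and [LPY].

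## 2. The proof

Let $\langle X,Y\rangle=-\operatorname{tr}(XY)$. This form is complex bilinear on all matrices and restricts to the metric on $\mathfrak{su}(n)$. Let $E=e_1e_2^t$ be the matrix whose only non-zero entry is a $1$ in position $(1,2)$. Since $zEz^{-1}=z_1\bar z_2^{\,t}$, we have
$$f(z)=z_1^tH\bar z_2=\operatorname{tr}(H^tzEz^{-1}).$$
The set $M=f^{-1}(0)$ is compact. It is non-empty because it contains every $z$ whose first column is an eigenvector of $H^t$.

Fix $z\in M$ and put $B=z^{-1}H^tz$. Then $B$ has distinct eigenvalues, and $B_{21}=\operatorname{tr}(BE)=0$. In the normal coordinates $X\in\mathfrak{su}(n)$ at $z$,
$$f(ze^X)=\operatorname{tr}(Be^XEe^{-X})=L(X)+\tfrac12Q(X)+O(|X|^3),\tag{1}$$
where
$$L(X)=\operatorname{tr}(B[X,E]),\qquad Q(X)=\operatorname{tr}(B[X,[X,E]]).\tag{2}$$
By cyclicity of the trace, $L(X)=\langle N,X\rangle$ for every matrix $X$, where $N=[B,E]$. Since $E^2=0$ and $EBE=B_{21}E=0$, **the gradient $N$ commutes with $E$**:
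$$[N,E]=BE^2-2EBE+E^2B=0.\tag{3}$$
As $N$ is trace-free, we can write $N=U+iV$ with $U,V\in\mathfrak{su}(n)$.

**Step 1: $M$ is a submanifold, with normal plane $P=\operatorname{span}_{\mathbb R}(U,V)$ at $z$.**

If $N$ were zero, $E$ would preserve each of the $n$ eigenlines of $B$ and so be diagonalisable. This is impossible, since $E\ne0$ and $E^2=0$. Hence $N\neq0$. By (2) and (3),
$$|U|^2-|V|^2+2i\langle U,V\rangle=\langle N,N\rangle=\operatorname{tr}(B[N,E])=0 .$$
So $U$ and $V$ are orthogonal and have the same non-zero length. Therefore $df_z=L=\langle U,\cdot\rangle+i\langle V,\cdot\rangle$ maps $P$ isomorphically onto $\mathbb C$ and has kernel $P^\perp$. Since $z\in M$ was arbitrary, $0$ is a regular value of $f$. Thus $M$ is a submanifold of codimension two, and $T_zM=P^\perp$.

**Step 2: $Q$ has trace zero on $P$.**

By (3), $[U,E]=-i[V,E]$ and $[V,E]=i[U,E]$. The Jacobi identity gives
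$$[U,[U,E]]+[V,[V,E]]=-i[U,[V,E]]+i[V,[U,E]]=-i[[U,V],E].$$
Hence $Q(U)+Q(V)=-iL([U,V])$. This is zero, because $[U,V]$ is orthogonal to both $U$ and $V$ by cyclicity of the trace.

**Step 3: $Q$ has trace zero on $\mathfrak{su}(n)$.**

This trace is $\operatorname{tr}(BC)$, where $C=\sum_a[X_a,[X_a,E]]$ does not depend on the orthonormal basis $(X_a)$ of $\mathfrak{su}(n)$. Conjugation by $\operatorname{diag}(e^{i},e^{-i},1,\dots,1)$ takes orthonormal bases to orthonormal bases and multiplies $E$ by $e^{2i}$. It therefore multiplies $C$ by $e^{2i}$. But it multiplies each matrix entry outside position $(1,2)$ by $1$, $e^{\pm i}$ or $e^{-2i}$. So $C$ is a multiple of $E$, and $\operatorname{tr}(BC)=0$.

**Step 4: $M$ is minimal.**

Let $\mathrm{II}$ be the second fundamental form of $M$ at $z$. For $X\in T_zM$, let $ze^{c(t)}$ be the geodesic of $M$ with $c(0)=0$ and $c'(0)=X$. The Christoffel symbols vanish at the origin of normal coordinates, so $c''(0)=\mathrm{II}(X,X)$. Differentiating $f(ze^{c(t)})=0$ twice and using (1) gives
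$$L(\mathrm{II}(X,X))=-Q(X).$$
By Steps 2 and 3, $Q$ has trace zero on $P^\perp=T_zM$. Summing over an orthonormal basis of $T_zM$ therefore gives $L(\operatorname{tr}\mathrm{II})=0$. The vector $\operatorname{tr}\mathrm{II}$ lies in $P$, where $L$ is injective. Hence $\operatorname{tr}\mathrm{II}=0$. ∎

## 3. Two remarks

Neither remark is needed for the theorem.

**Arbitrary $H$.** The hypothesis on the eigenvalues was used only to show that $N\ne0$. So for every $H$, the set $M$ is a minimal submanifold of codimension two near each of its points $z$ with $[H^t,z_1\bar z_2^{\,t}]\neq0$.

**Other groups.** The brevity does not come from specialising to $\mathrm{SU}(n)$. Let $G$ be a compact connected Lie group with a bi-invariant metric. Let $v$ be a highest weight vector of an irreducible representation, let $\ell$ be a complex linear functional on that representation, and put $f(g)=\ell(gv)$. At a zero $z$ of $f$, the linear and quadratic terms are
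$$L(X)=\ell(zXv)=\langle N,X\rangle,\qquad Q(X)=\ell(zX^2v),$$
for some $N\in\mathfrak g^{\mathbb C}$.

The Borel subalgebra $\mathfrak b$ preserves the line $\mathbb Cv$, so $L$ vanishes on $\mathfrak b$. Thus $N$ lies in $\mathfrak b^\perp$, which is the sum of the positive root spaces. Hence $Nv=0$, and this replaces (3).

Wherever $N\ne0$, Steps 1, 2 and 4 apply with $Xv$ in place of $[X,E]$. Step 3 holds because the Casimir element acts by a scalar. So $\{f=0,\ df\ne0\}$ is a minimal submanifold of codimension two whenever it is non-empty. This recovers directly what follows from combining [GM1] with [GM2, Lemma 6.1].

## References

[BCH] M. Bordemann, J. Choe, J. Hoppe, *The minimality of determinantal varieties*, arXiv:2003.00233.

[BE] P. Baird, J. Eells, *A conservation law for harmonic maps*, Geometry Symposium Utrecht 1980, Lecture Notes in Math. 894, Springer (1981), 1–25.

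[BG] P. Baird, S. Gudmundsson, *p-harmonic maps and minimal submanifolds*, Math. Ann. 294 (1992), 611–624.

[GM1] S. Gudmundsson, T. J. Munn, *Minimal submanifolds via complex-valued eigenfunctions*, J. Geom. Anal. 34 (2024), 190; arXiv:2307.16274.

[GM2] S. Gudmundsson, T. J. Munn, *Complex-valued harmonic morphisms on isotropy irreducible homogeneous spaces*, arXiv:2612.13304. Lemma 6.1 there is credited to O. Riedler, *Harmonic morphisms, eigenfamilies and symmetry*, PhD thesis, Münster (2025).

[GS] S. Gudmundsson, A. Sakovich, *Harmonic morphisms from the classical compact semisimple Lie groups*, Ann. Global Anal. Geom. 33 (2008), 343–356.

[GSV] S. Gudmundsson, M. Svensson, M. Ville, *Complete minimal submanifolds of compact Lie groups*, arXiv:1308.4781.

[LPY] J. Lee, S. Park, E. Yeon, *On stationary real matrix Schubert varieties*, arXiv:2512.03480.

[R] O. Riedler, *Harmonic morphisms and minimal submanifolds*, arXiv:2603.01995.
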